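\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{Weighted Bipartite Edge Coloring: The Feige--Singh Conjecture Is False, but Asymptotically True}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In weighted bipartite edge coloring, the edges of a bipartite multigraph have weights in $(0,1]$ and must be colored so that no color has total weight above $1$ at any node. The problem models routing in three-stage Clos networks. In 2008, Feige and Singh~\cite{FS} proved that $\lceil 2.25N\rceil$ colors suffice when every node has total weight less than the integer $N$, and conjectured that $2N-1$ colors suffice.

We settle this conjecture and determine the correct leading constant.
\begin{itemize}
\item \textbf{Two edge weights}: The conjecture is false for every $N\ge2$, even for simple graphs with two distinct weights. For such graphs it is NP-complete to decide whether $2N-1$ colors suffice.
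\item \textbf{Arbitrary edge weights}: $(2+o(1))N$ colors always suffice, with no restriction on parallel edges. The constant $2$ is optimal.
\end{itemize}
Both proofs use a separation into rocks and pebbles like the one that Huang and Ott used for graph balancing.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a bipartite multigraph in which each edge $e$ has a \emph{weight} $w_e\in(0,1]$. Given a coloring of the edges, the \emph{load} of a color at a node is the total weight of the incident edges of that color. The coloring is \emph{proper} if every load is at most $1$. In \textsc{weighted bipartite edge coloring} we seek a proper coloring with few colors. With unit weights this is ordinary bipartite edge coloring, and with two nodes it is bin packing. In a Clos network the nodes are the outer switches, the edges are the requests, and the colors are the middle switches~\cite{CR,MT}.

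The \emph{weighted degree} of a node is the total weight of its edges. For an integer $N\ge1$, let $g(N)$ be the least number of colors that suffices for every bipartite multigraph whose weighted degrees are all less than $N$. A node with $2N-1$ edges of weight slightly above $1/2$ shows that $g(N)\ge2N-1$. Feige and Singh~\cite{FS} proved that $g(N)\le\lceil2.25N\rceil$, improving the bound $2.557N+o(N)$ of Correa and Goemans~\cite{CG}. They also proposed that a single node is the worst case.

\begin{quote}
\textbf{Conjecture} (Feige and Singh). $g(N)=2N-1$ for every $N$.
\end{quote}
The conjecture was recently restated in this form by Gajjala and Khan~\cite{GK}.

\subsubsection*{Our Result}
We prove that
\[
2N\;\le\; g(N)\;\le\;2N+o(N)\qquad\text{for } N\ge2 .
\]

\noindent\textbf{Two edge weights}: For every $N\ge2$ we construct a simple bipartite graph with weighted degrees less than $N$ that has no proper coloring with $2N-1$ colors (Theorem~\ref{thm:lower}). It has two distinct weights, both arbitrarily close to $1/2$. The same gadgets encode graph coloring, so deciding whether the conjectured number of colors suffices is NP-complete (Theorem~\ref{thm:hard}).

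\medskip
\noindent\textbf{Arbitrary edge weights}: For every $\varepsilon>0$ and every sufficiently large $\Delta$, a bipartite multigraph with weighted degrees at most $\Delta$ has a proper coloring with at most $(2+\varepsilon)\Delta$ colors. For fixed $\varepsilon$, one can be found in expected polynomial time (Theorem~\ref{thm:upper}).

\medskip
The conjecture is trivially true for $N=1$, so we now know for each $N$ whether it holds. In the appendix we show that our lower bound is exact for $N=2$ and $N=3$. We do not determine the exact value of $g(N)$ for $N\ge4$.

\subsubsection*{Our Technique}
Our terminology comes from the approach of Huang and Ott~\cite{HO} to graph balancing with light hyper edges. They call a job a \emph{rock} if it is so heavy that a machine can take only one such job, and a \emph{pebble} otherwise. The rocks form trees and cycles, along which a decision at one node forces decisions at the following nodes. The pebbles are fitted into the room that the rocks leave. We make a similar separation, and our setting has a similar propagation of forced decisions. Their level-based push procedure is not needed here.

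In our problem the rocks are the edges heavier than $1/2$. The rocks of one color form a matching, and the rocks of two colors form paths and even cycles. We use this in two opposite ways.

For the lower bound we make the propagation as strong as possible. Rocks alone can pass a color from one edge to another, but they cannot produce a counterexample, by K\"onig's theorem. The new ingredient is a node with one rock and $2N-1$ pebbles. It has one edge more than there are colors, yet its weighted degree is below $N$. Such a node can pass a color on and also report that color through its extra edge. A ring of such nodes gives a contradiction.

For the upper bound we make the propagation as weak as possible. The task is the following.
\begin{quote}
Color the rocks almost optimally, so that the colors left free at a node are nearly independent of those left free at most of its neighbors.
\end{quote}
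We group parallel rocks into large bundles and repeatedly halve the graph of bundles along paths and cycles. Before each halving we cut these into short pieces, so that a decision travels only a bounded distance. Every node then reserves its free colors at random for the remaining edges. These edges have small multiplicity, so the reservations of different neighbors average out.

\subsubsection*{Related Work}
Melen and Turner~\cite{MT} introduced the method of splitting a node into copies and applying K\"onig's theorem. It gives $2N-1$ colors when no weight exceeds $1/2$, so the conjecture fails as soon as rocks are allowed.

Chung and Ross~\cite{CR} conjectured that $2m-1$ colors suffice if the edges at every node can be packed into $m$ unit bins. In terms of $m$, Khan and Singh~\cite{KS} proved the upper bound $\lceil2.2223m\rceil$, and Ngo and Vu~\cite{NV} proved the lower bound $5m/4$. Our counterexamples have $m\ge2N-1$ and say nothing against that conjecture.

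The work closest to our upper bound is that of Gajjala and Khan~\cite{GK}. They study the asymptotic versions of these questions, which had been open even for simple bipartite graphs. We claim no novelty for Theorem~\ref{thm:upper} when the graph is simple. Its point is that multiplicities are arbitrary. To our knowledge, $2.25$ was the best constant known in that generality.

Several of our tools are standard. The weight classes are those of the \textsc{Harmonic} algorithm~\cite{LL}, which Sannyasi~\cite{Sa} applied to weighted edge coloring. Coloring by repeated halving is due to Gabow~\cite{Ga}, and local versions of it appear in distributed computing~\cite{GS}. Kahn~\cite{Ka} combined weakly dependent random matchings with the local lemma to color multigraphs. Our rounding step follows Beck and Fiala~\cite{BF}.

\section{Preliminary}

We call the two sides of $G$ \emph{left} and \emph{right}. An edge is a \emph{rock} if its weight exceeds $1/2$, and a \emph{pebble} otherwise. K\"onig's theorem~\cite{Ko} states that the edges of a bipartite multigraph of maximum degree at most $n$ can be partitioned into $n$ matchings. It has the following well-known consequence.

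\begin{lemma}\label{lem:split}
For every integer $n\ge1$, the edges of a bipartite multigraph can be colored with $n$ colors so that each node $v$ has at most $\lceil\deg(v)/n\rceil$ edges of each color.
\end{lemma}
\begin{proof}
Split each $v$ into $\lceil\deg(v)/n\rceil$ copies of degree at most $n$, and apply K\"onig's theorem.\qed
\end{proof}

We need two probabilistic tools.
\begin{itemize}
\item \emph{Hoeffding's inequality}~\cite{Ho}. Let $X$ be a sum of independent random variables, the $i$th of which lies in an interval of length $a_i$. For $\lambda>0$, each of the events $X\ge\mathbb{E}X+\lambda$ and $X\le\mathbb{E}X-\lambda$ has probability at most $\exp(-2\lambda^2/\sum_i a_i^2)$.
\item \emph{The local lemma}~\cite{EL,MoT}. Consider finitely many events, each determined by a subset of a finite family of independent variables. Suppose that each has probability at most $p$ and shares variables with at most $d$ others, where $d\ge1$ and $\mathrm{e}\,p\,(d+1)\le1$. Then some outcome avoids all the events. The algorithm of Moser and Tardos finds one, with an expected number of resamplings at most the number of events.
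\end{itemize}

Two parallel pebbles can be replaced by one edge carrying their total weight, which is at most $1$. This changes no weighted degree. A proper coloring of the new graph gives one of the old graph, with both pebbles taking the color of the new edge. Repeating this step yields the following.

\begin{proposition}\label{pro:merge}
To prove an upper bound in terms of the weighted degrees, we may assume that any two nodes are joined by at most one pebble.
\end{proposition}

\section{The 2-Valued Case}\label{sec:two}

Fix $N\ge2$ and let $M=2N-1\ge3$. Choose any $\eta$ with $0<\eta<1/(4M)$. In this section every rock has weight $\rho=1/2+2\eta$ and every pebble has weight $\sigma=1/2-\eta$. Thus $\rho+\sigma>1$ and $2\sigma<1$. In a proper coloring, a rock shares its color with no adjacent edge, while two pebbles at a node may share a color. Moreover,
\begin{equation}\label{eq:degrees}
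M\rho=N-\tfrac12+2M\eta<N
\qquad\text{and}\qquad
\rho+M\sigma=N-(M-2)\eta<N .
\end{equation}
So a node has weighted degree less than $N$ if it has at most $M$ edges, or if it has one rock and $M$ pebbles. We will use only nodes of these two kinds.

\begin{definition}
A \emph{wire} from a left node $s$ to a right node $z$ is built as follows. Take a new copy of $K_{M,M}$ made of rocks. Delete one of its edges $xy$, where $x$ is a right node and $y$ is a left node. Then add the pebble $sx$ and the rock $yz$.
\end{definition}

Each of the $2M$ inner nodes of a wire has exactly $M$ edges. The next lemma is a standard counting argument.

\begin{lemma}\label{lem:wire}
In every proper coloring with $M$ colors, the edges $sx$ and $yz$ of a wire have the same color. Conversely, for every color $c$, the wire has a coloring that is proper at its inner nodes and gives both edges the color $c$.
\end{lemma}
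\begin{proof}
The $M^2-1$ inner rocks are partitioned into $M$ matchings of size at most $M$. Hence $M-1$ of these matchings are perfect. Their colors appear on rocks at both $x$ and $y$, so $sx$ and $yz$ must take the remaining color.

For the converse, partition $K_{M,M}$ into $M$ perfect matchings and give the color $c$ to the one containing $xy$.\qed
\end{proof}

We may therefore speak of \emph{the color of a wire}. A wire behaves like a single edge that is a pebble at its left end and a rock at its right end.

\begin{definition}
A \emph{ring} of length $\ell\ge2$ has left nodes $s_1,\dots,s_\ell$ and right nodes $h_1,\dots,h_\ell$, with indices taken modulo $\ell$. For each $i$ it contains
\begin{itemize}
\item the rock $a_i=h_{i-1}s_i$;
\item $M-1$ wires from $s_i$ to $h_i$;
\item one \emph{spare wire} from $s_i$ to a right node outside the ring.
\end{itemize}
\end{definition}

The node $s_i$ has one rock and $M$ pebbles, and the node $h_i$ has $M$ rocks. By~\eqref{eq:degrees}, both have weighted degree less than $N$.

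\begin{lemma}\label{lem:ring}
In every proper coloring with $M$ colors, the rocks $a_1,\dots,a_\ell$ of a ring have a common color $c$, and no spare wire has color $c$. Conversely, any choice of $c$ and of colors other than $c$ for the spare wires extends to a coloring that is proper at all nodes of the ring and all inner nodes of its wires.
\end{lemma}
\begin{proof}
Let $c$ be the color of $a_i$. No wire leaving $s_i$ has color $c$, because its pebble is adjacent to the rock $a_i$. The $M-1$ wires from $s_i$ to $h_i$ have distinct colors, because they end in rocks at $h_i$. So they use every color except $c$. This forces the remaining rock at $h_i$, namely $a_{i+1}$, to have color $c$. The first statement follows by going around the ring.

For the converse, give every $a_i$ the color $c$, and give the wires from $s_i$ to $h_i$ the other $M-1$ colors, using Lemma~\ref{lem:wire}. At $h_i$ all colors are distinct. At $s_i$ the rock is alone in its color, and every other color has at most two pebbles.\qed
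\end{proof}

We call $c$ the \emph{color of the ring}.

\begin{theorem}\label{thm:lower}
For every $N\ge2$ there is a simple bipartite graph with two distinct edge weights and all weighted degrees less than $N$ that has no proper coloring with $2N-1$ colors. Hence $g(N)\ge2N$.
\end{theorem}
\begin{proof}
Take a ring of length $M$, and let all its spare wires end in one new right node $z$. The graph is simple and bipartite. The node $z$ has $M$ rocks, so by~\eqref{eq:degrees} all weighted degrees are less than $N$.

Suppose that there is a proper coloring with $M$ colors. The $M$ rocks at $z$ have distinct colors, so one of them has the color of the ring. This contradicts Lemma~\ref{lem:ring}.\qed
\end{proof}

For $N=2$ one may take $\rho=0.6$ and $\sigma=0.45$. The largest weighted degree is then $1.95$, and three colors do not suffice.

\begin{theorem}\label{thm:hard}
Fix $N\ge2$. It is NP-complete to decide whether a simple bipartite graph with two distinct edge weights and all weighted degrees less than $N$ has a proper coloring with $2N-1$ colors.
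\end{theorem}
\begin{proof}
The problem is clearly in NP. We reduce from vertex coloring with $M$ colors, which is NP-complete for each fixed $M\ge3$~\cite{GJ}. Let $\Gamma$ be a simple graph without isolated vertices.

For each vertex $u$ of $\Gamma$, take a ring of length $(M-1)\deg_\Gamma(u)$. For each edge $f$ at $u$, let $M-1$ of the spare wires of this ring end in a new right node $z_{u,f}$. For each edge $f=uv$, add a left node $t_f$ and join it by rocks to $z_{u,f}$ and $z_{v,f}$. The resulting graph is simple, and by~\eqref{eq:degrees} its weighted degrees are less than $N$.

Consider a proper coloring with $M$ colors. The $M-1$ wires ending in $z_{u,f}$ have distinct colors, all different from the color of the ring of $u$. So the rock $t_fz_{u,f}$ has the color of that ring. The two rocks at $t_f$ have different colors. Hence the ring colors form a vertex coloring of $\Gamma$.

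Conversely, take a vertex coloring of $\Gamma$ with $M$ colors. Give the color of $u$ to its ring and to the rocks $t_fz_{u,f}$. Give the other $M-1$ colors to the wires ending in $z_{u,f}$. By Lemma~\ref{lem:ring}, this extends to a proper coloring.\qed
\end{proof}

\section{The General Case}\label{sec:general}

In this section all weighted degrees are at most an integer $\Delta$, and the weights are arbitrary. Two examples explain the design of the algorithm.

First, the rocks cannot be colored without regard to the pebbles. Suppose that $v$ has about $3\Delta$ pebbles of weight just above $1/3$, all leading to different neighbors. Suppose that each neighbor has about $1.5\Delta$ rocks of weight just above $2/3$. If all the neighbors use the same colors for their rocks, then the pebbles need about $1.5\Delta$ further colors, for a total of about $3\Delta$. So the rock colors of different nodes should be close to independent.

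Second, they cannot be fully independent. Suppose that $u$ and $v$ are joined by $\Delta$ parallel rocks. If each independently reserves a random half of $2\Delta$ colors for rocks, then only about $\Delta/2$ colors are reserved at both. So large groups of parallel rocks need a joint decision. We make joint decisions for these groups only, and we limit how far their effect can spread.

\subsection{Formal description of the algorithm}

Fix an integer $J\ge5$ and put $\delta=1/J$. Let $K=2^t$ be the least power of two with $K\ge J$. The following lemma provides the joint decisions.

\begin{lemma}\label{lem:local}
There is an integer $R$, depending only on $J$, with the following property. Let $H$ be a bipartite multigraph of maximum degree at most $K$. There is a random procedure that either discards each edge of $H$ or gives it one of $K$ labels, such that
\begin{enumerate}
\item the edges with any one label form a matching;
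\item each edge is discarded with probability at most $\delta$, and receives any given label with probability at most $1/K$;
\item the procedure uses independent coins attached to the nodes, and the outcome for the edges at a node $v$ is determined by the coins within distance $R$ of $v$ in $H$.
\end{enumerate}
\end{lemma}

Put $C=K^{2R+1}$. In a multigraph of maximum degree at most $K$, at most $C$ nodes lie within distance $2R$ of a given node. We regard $J$, and hence $K$, $R$ and $C$, as constants, and we assume that $\Delta$ is sufficiently large in terms of them. We also assume that $G$ satisfies Proposition~\ref{pro:merge}.

\medskip\noindent\textbf{Classes and bundles.}
The \emph{class} of an edge $e$ is $j=\lfloor1/w_e\rfloor$. Thus $1/(j+1)<w_e\le1/j$, which implies $1/j<2w_e$. The rocks are the edges of class $1$. Edges of class greater than $J$ are called \emph{sand} and are put aside until the last step. Without the sand, every node has at most $(J+1)\Delta$ edges.

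Let $q=\lceil\sqrt\Delta\,\rceil$. Between each pair of nodes, group the rocks into \emph{bundles} of exactly $q$ rocks, leaving fewer than $q$ over. The leftover rocks and the pebbles that are not sand are called \emph{loose}. By Proposition~\ref{pro:merge}, any two nodes are joined by at most $q$ loose edges.

Let $b(v)$ be the number of bundles at $v$, and let $d_j(v)$ be the number of loose edges of class $j$ at $v$. Since $1/j<2w_e$ for an edge $e$ of class $j$, we have
\begin{equation}\label{eq:budget}
q\,b(v)+\sum_{j=1}^{J}\frac{d_j(v)}{j}\le2\Delta .
\end{equation}

\noindent\textbf{Blocks.}
Put
\[
n=\left\lceil\frac{2(1+10\delta)\Delta}{Kq}\right\rceil,\qquad T=nK,\qquad Q=qT .
\]
Then $n=\Theta(\sqrt\Delta)$ and $2(1+10\delta)\Delta\le Q\le2(1+10\delta)\Delta+Kq$. We take $Q$ \emph{main colors} and divide them into $T$ \emph{blocks} of $q$ colors each. The blocks are indexed by the pairs $(i,k)$ with $1\le i\le n$ and $1\le k\le K$.

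Regard each bundle as a single edge. By Lemma~\ref{lem:split}, the bundles can be partitioned into multigraphs $H_1,\dots,H_n$ on $V$ with
\[
\deg_{H_i}(v)\le\lceil b(v)/n\rceil\le K .
\]
The last inequality holds because $b(v)\le2\Delta/q\le nK$.

A loose edge $uv$ is \emph{near} if $u$ and $v$ are within distance $2R$ in $H_i$ for more than $\delta n/2$ indices $i$. Otherwise it is \emph{far}. For a fixed $v$, there are at most $Cn$ pairs $(u,i)$ such that $u$ is within distance $2R$ of $v$ in $H_i$. Hence
\begin{equation}\label{eq:near}
\text{every node has at most } 2Cq/\delta \text{ near edges.}
\end{equation}

\noindent\textbf{Reservations.}
Apply Lemma~\ref{lem:local} to each $H_i$ independently. A bundle of $H_i$ with label $k$ is \emph{placed} in the block $(i,k)$. A node is \emph{free} in a block if none of its bundles is placed there.

Let $f(v,B)$ be the probability that $v$ is free in the block $B$. By Lemma~\ref{lem:local}(2),
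\[
1-f(v,B)\le\frac{b(v)/n+1}{K}\le\frac{q\,b(v)}{Q}+\delta .
\]
For $1\le j\le J$, define
\[
\pi_j(v)=(1+4\delta)\,\frac{d_j(v)}{jQ}+\delta^2 .
\]
Using \eqref{eq:budget}, $J\delta^2=\delta$ and $\delta\le1/5$, we obtain
\[
1-f(v,B)+\sum_{j=1}^J\pi_j(v)\le(1+4\delta)\frac{2\Delta}{Q}+2\delta\le\frac{1+4\delta}{1+10\delta}+2\delta\le1 .
\]
Thus $\sum_j\pi_j(v)\le f(v,B)$, and the procedure in Figure~\ref{fig:reserve} is well defined.

\begin{figure}[!htb]
\centering
\fbox{\begin{minipage}{0.86\linewidth}
\textsc{Reserve}\\[0.4em]
\textbf{Place} the bundles of $H_1,\dots,H_n$ in the blocks as above.\\[0.2em]
\textbf{For} each node $v$ and each block $B$, independently of all other choices:\\
\hspace*{1em}Draw $\mu(v,B)\in\{0,1,\dots,J\}$ with $\Pr[\mu(v,B)=j]=\pi_j(v)/f(v,B)$ for $j\ge1$.\\
\hspace*{1em}\textbf{If} $v$ is free in $B$ and $\mu(v,B)=j\ge1$, then $v$ \emph{reserves} $B$ for class $j$.
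\end{minipage}}
\caption{The procedure \textsc{Reserve}.}
\label{fig:reserve}
\end{figure}

\begin{proposition}\label{pro:reserve}
Let $B=(i,k)$. The node $v$ reserves $B$ for class $j$ with probability exactly $\pi_j(v)$. This event is determined by $\mu(v,B)$ and by the coins used for $H_i$ within distance $R$ of $v$ in $H_i$. In particular, such events are mutually independent for nodes whose pairwise distances in $H_i$ exceed $2R$.
\end{proposition}

A block is \emph{suitable} for a loose edge $e$ if both ends of $e$ reserve it for the class of $e$. Let $Z_e$ be the number of suitable blocks. For a node $v$, a class $j\le J$ and a block $B$, put
\[
Y(v,j,B)=\sum_{vu}\frac{\mathbf 1[\,u\text{ reserves }B\text{ for class }j\,]}{\pi_j(u)},
\]
where the sum runs over the loose edges $vu$ of class $j$ at $v$, counted with multiplicity.

\begin{definition}\label{def:good}
An outcome of \textsc{Reserve} is \emph{good} if
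\begin{enumerate}
\item every node has at most $2\delta T$ discarded bundles;
\item $Z_e\ge(1-\delta)\,T\,\pi_j(u)\,\pi_j(v)$ for every far edge $e=uv$, where $j$ is the class of $e$;
\item $Y(v,j,B)\le d_j(v)+\delta^2\Delta$ for all $v$, $j$ and $B$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
A good outcome exists, and one can be found in expected time polynomial in the size of $G$ and in $\Delta$.
\end{lemma}

\begin{lemma}\label{lem:assign}
Given a good outcome, we can assign in polynomial time each far edge to a suitable block, so that a node that reserves a block for class $j$ has at most $jq$ edges assigned to that block.
\end{lemma}

We prove Lemmas~\ref{lem:local}, \ref{lem:good} and~\ref{lem:assign} in Sections~\ref{sec:local}, \ref{sec:good} and~\ref{sec:assign}. Given these lemmas, the algorithm is as follows.

\begin{quote}
\textbf{Algorithm 1}: Find a good outcome and assign the far edges as in Lemma~\ref{lem:assign}. Then perform four steps.
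\begin{enumerate}
\item Give the $q$ rocks of each placed bundle the $q$ colors of its block.
\item In each block, color the assigned edges with the $q$ colors of the block, using Lemma~\ref{lem:split}.
\item Color the near edges and the rocks of the discarded bundles with new colors, using K\"onig's theorem.
\item Add the sand edges one at a time, each in a main color in which it fits at both ends.
\end{enumerate}
\end{quote}

We check that the coloring is proper. The bundles placed in a block form a matching. Their ends are not free in that block, so they receive no edge in Step~2. If $v$ reserves a block for class $j$, then Step~2 gives $v$ at most $j$ edges of each color of the block, each of weight at most $1/j$. So all loads are at most $1$ after Step~2.

In Step~3 each new color is a matching. By Definition~\ref{def:good}(1) and~\eqref{eq:near}, at most $2\delta Q+2Cq/\delta$ new colors are needed.

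In Step~4 a sand edge has weight at most $1/(J+1)$. A color in which it does not fit at a given end has load greater than $J/(J+1)=1/(1+\delta)$ there. Fewer than $(1+\delta)\Delta$ colors are excluded at each end. Since $Q\ge2(1+\delta)\Delta$, some main color is available.

The total number of colors is at most
\[
(1+2\delta)Q+\frac{2Cq}{\delta}\le2(1+10\delta)(1+2\delta)\Delta+O(\sqrt\Delta)\le(2+32\delta)\Delta+O(\sqrt\Delta).
\]
This is at most $(2+33\delta)\Delta$ for large $\Delta$. Taking $J\ge33/\varepsilon$ proves the following.

\begin{theorem}\label{thm:upper}
For every $\varepsilon>0$ there is $\Delta_0$ such that the following holds for all integers $\Delta\ge\Delta_0$. Every bipartite multigraph with edge weights in $(0,1]$ and weighted degrees at most $\Delta$ has a proper coloring with at most $(2+\varepsilon)\Delta$ colors. For fixed $\varepsilon$, such a coloring can be found in expected time polynomial in the input size and $\Delta$. In particular, $g(N)=2N+o(N)$.
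\end{theorem}

\subsection{Proof of Lemma~\ref{lem:local}}\label{sec:local}

Put $\gamma=\delta/(2t)$, and choose a positive integer $a$ with $2(1-\gamma)^a\le\gamma$. Fix an order of the edges of $H$. The labels will be the bit strings of length $t$. Every edge starts with the empty string, and we run $t$ rounds. In each round, the following is done separately for each set of undiscarded edges that carry the same string.

\begin{enumerate}
\item At each node, pair the first edge of the set with the second, the third with the fourth, and so on. Each edge has at most one partner at each end, so the partner relation arranges the edges into paths and cycles. Along a cycle, pairs formed at left nodes alternate with pairs formed at right nodes, so every cycle is even.
\item Discard each edge independently with probability $\gamma$. Call the remaining connected parts of the paths and cycles \emph{pieces}. Discard every piece with more than $2a$ edges.
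\item Each remaining piece has two assignments of bits in which partners get different bits. Choose one by a fair coin belonging to the first edge of the piece. Append to the string of each edge its bit.
\end{enumerate}
Every edge has its own coins for every round, and we attach them to its left end.

If a node has $d$ edges with a given string, then at most $\lceil d/2\rceil$ of them receive the same new bit. After $r$ rounds, a node therefore has at most $2^{t-r}$ edges with any one string. This proves~(1).

Condition on the earlier rounds, and consider an undiscarded edge $e$. Suppose that $e$ lies in a piece with more than $2a$ edges. Then, in one of the two directions, the $a$ edges following $e$ all survived the independent discarding. This has probability at most $2(1-\gamma)^a\le\gamma$. So $e$ is discarded in this round with probability at most $2\gamma$, and overall with probability at most $2\gamma t=\delta$. Given that $e$ survives the round, its new bit is uniform. Hence it ends with any given string with probability at most $2^{-t}$. This proves~(2).

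To decide what happens to $e$ in a round, we follow the partner relation for at most $2a$ steps in each direction. This either finds the whole piece of $e$ or shows that it is too large. It uses only the current strings and the new coins of edges within distance $2a+1$ of $e$ in the line graph. By induction, the final outcome for $e$ depends only on the coins of edges within distance $t(2a+1)$ of $e$ in the line graph. So (3) holds with $R=t(2a+1)+1$.\qed

\subsection{Proof of Lemma~\ref{lem:good}}\label{sec:good}

We introduce one bad event for each inequality required in Definition~\ref{def:good}, and bound the three types in turn. All random choices made for different indices $i$ are independent.

\medskip\noindent\textbf{Type 1.}
The number of discarded bundles at $v$ is a sum of $n$ independent variables in $[0,K]$, one for each $H_i$. Its mean is at most $\delta b(v)\le\delta T$. By Hoeffding's inequality, it exceeds $2\delta T$ with probability at most
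\[
\exp\!\left(-\frac{2(\delta T)^2}{nK^2}\right)=\exp(-2\delta^2n).
\]

\noindent\textbf{Type 2.}
Let $e=uv$ be a far edge of class $j$. For at least $(1-\delta/2)n$ indices $i$, the distance between $u$ and $v$ in $H_i$ exceeds $2R$. For such an index, Proposition~\ref{pro:reserve} shows that each block $(i,k)$ is suitable with probability $\pi_j(u)\pi_j(v)$. Thus
\[
\mathbb{E}Z_e\ge(1-\delta/2)\,T\,\pi_j(u)\pi_j(v).
\]
Since $\pi_j(u)\pi_j(v)\ge\delta^4$, the bad event requires $Z_e$ to fall below its mean by at least $\delta^5T/2$. Again $Z_e$ is a sum of $n$ independent variables in $[0,K]$. So the bad event has probability at most $\exp(-\delta^{10}n/2)$.

\medskip\noindent\textbf{Type 3.}
Fix $v$, $j$ and $B=(i,k)$. By Proposition~\ref{pro:reserve}, $\mathbb{E}Y(v,j,B)=d_j(v)$. Let $m_u$ be the number of loose edges of class $j$ between $v$ and $u$. The total contribution of $u$ to $Y(v,j,B)$ lies in $[0,m_u/\delta^2]$. Since $m_u\le q$, we have
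\[
\sum_u m_u^2\le q\,d_j(v)\le q(J+1)\Delta .
\]
Each node has at most $C-1$ other nodes within distance $2R$ in $H_i$. So the neighbors of $v$ can be partitioned greedily into at most $C$ groups, each with pairwise distances greater than $2R$ in $H_i$. Within a group the contributions are independent.

If the bad event occurs, then the contribution of some group exceeds its mean by at least $\delta^2\Delta/C$. By Hoeffding's inequality, this has probability at most
\[
C\exp\!\left(-\frac{2\delta^8\Delta}{C^2(J+1)q}\right).
\]

As $n$ and $q$ are both $\Theta(\sqrt\Delta)$, every bad event has probability at most $\exp(-\Omega(\sqrt\Delta))$.

It remains to bound the dependencies. Let $G'$ be $G$ without the sand. Its maximum degree is at most $D=(J+1)\Delta$, and nodes adjacent in some $H_i$ are adjacent in $G'$. Attach $\mu(v,B)$ to $v$. Attach each bad event of Type~1 or~3 to its node $v$, and each bad event of Type~2 to one end of its edge.

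At most $1+D+JT$ events are attached to any node. An event attached to $v$ is determined by the variables within distance $R+1$ of $v$ in $G'$. It therefore shares variables with at most $(1+D+JT)D^{2R+3}$ other events. This bound is polynomial in $\Delta$, since $J$ and $R$ are constants. So the local lemma applies for large $\Delta$, and a good outcome exists.

Each probability $f(v,B)$ can be computed by enumerating the coins in a neighborhood of constant size. There are polynomially many bad events, and each can be tested in polynomial time. Hence the algorithm of Moser and Tardos runs in expected polynomial time.\qed

\subsection{Proof of Lemma~\ref{lem:assign}}\label{sec:assign}

We first find a fractional assignment. By Definition~\ref{def:good}(2), every far edge $e$ has $Z_e>0$. Put $y_{e,B}=1/Z_e$ for each block $B$ suitable for $e$, so that $\sum_By_{e,B}=1$. If $v$ reserves $B$ for class $j$, let $L(v,B)$ be the sum of the variables $y_{e,B}$ over the far edges $e$ at $v$. Only edges of class $j$ occur in this sum. By Definition~\ref{def:good}(2) and~(3),
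\[
L(v,B)\le\frac{Y(v,j,B)}{(1-\delta)\,T\,\pi_j(v)}\le\frac{d_j(v)+\delta^2\Delta}{(1-\delta)\,T\,\pi_j(v)} .
\]
Since $jQ\ge2\Delta\ge(1+4\delta)\Delta$, the definition of $\pi_j(v)$ gives
\[
jQ\,\pi_j(v)=(1+4\delta)d_j(v)+j\delta^2Q\ge(1+4\delta)\bigl(d_j(v)+\delta^2\Delta\bigr).
\]
Combining the two inequalities and using $Q=qT$, we get
\begin{equation}\label{eq:slack}
L(v,B)\le\frac{jq}{(1-\delta)(1+4\delta)}\le\frac{jq}{1+2\delta}\le jq-4,
\end{equation}
where the last step holds for large $\Delta$.

We now round $y$. Call a variable \emph{fractional} if it lies strictly between $0$ and $1$. Call a pair $(v,B)$ \emph{live} if $L(v,B)$ contains at least five fractional variables.

Suppose that there are $F>0$ fractional variables. An edge with a fractional variable has at least two, so there are at most $F/2$ such edges. Each variable occurs in two of the sums $L(v,B)$, so there are at most $2F/5$ live pairs. Since $F/2+2F/5<F$, there is a nonzero direction, supported on the fractional variables, that preserves $\sum_By_{e,B}$ for every edge and $L(v,B)$ for every live pair. Move in this direction until some variable reaches $0$ or $1$, and repeat.

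In the end, every far edge is assigned to exactly one suitable block. A sum $L(v,B)$ does not change while its pair is live. Afterwards it contains at most four fractional variables, so it grows by at most $4$. By~\eqref{eq:slack}, its final value is at most $jq$.\qed

\appendix

\section{Exact Values for Small Weighted Degrees}

Let $N\in\{2,3\}$, and suppose that all weighted degrees are less than $N$. We run the algorithm of Feige and Singh~\cite{FS} with $2N$ colors. The analysis uses the fact that numbers of colors are integers.

Scan the edges in order of nonincreasing weight. Add an edge to a set $S$ if both its ends have fewer than $2N$ edges in $S$ so far. Partition $S$ into $2N$ matchings, one for each color. Then add the remaining edges one at a time, each in any color in which it fits.

Consider a remaining edge $uv$ of weight $s$. One of its ends, say $u$, has $2N$ edges in $S$ of weight at least $s$, one in each color. In particular $(2N+1)s<N$, so $s<1/2$. Let $x$ and $y$ be the numbers of colors with load greater than $1-s$ at $u$ and at $v$, respectively. The weighted degrees of $u$ and $v$ give
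\[
x(1-s)+(2N-x)s+s<N\qquad\text{and}\qquad y(1-s)+s<N .
\]
Equivalently,
\[
x<N-\frac{s}{1-2s}\qquad\text{and}\qquad y<N+\frac{(N-1)s}{1-s}.
\]
Recall that $N-1\le2$. If $s<1/3$, these inequalities give $x\le N-1$ and $y\le N$. If $1/3\le s<1/2$, they give $x\le N-2$ and $y\le N+1$. In both cases $x+y\le2N-1$, so some color fits at both ends. Together with Theorem~\ref{thm:lower}, this proves the following.

\begin{theorem}
$g(2)=4$ and $g(3)=6$.
\end{theorem}

\end{document}
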